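# Exponentially Small Non-Adiabatic Wave Functions in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecular wave packet that passes an avoided crossing of two electronic levels sends a small wave onto the other level. If the gap stays fixed in the Born–Oppenheimer limit $\varepsilon\to0$, this wave is exponentially small in $1/\varepsilon$. Its asymptotic form has been known rigorously only for one nuclear degree of freedom. We determine it for any number of degrees of freedom and every sufficiently small gap, without assuming separability or symmetry. To leading order it is a Gaussian whose size, center and width are given by one complex classical trajectory.

## 1 Introduction

This paper computes the leading exponentially small correction to the time-dependent Born–Oppenheimer approximation for nuclei that move in $\mathbb R^d$, with $d$ arbitrary. The equation is
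$$
i\varepsilon\,\partial_t\psi=H\psi,\qquad H=-\frac{\varepsilon^2}{2}\Delta+h(x,\delta),\qquad \psi(t)\in L^2(\mathbb R^d,\mathbb C^N).\tag{1.1}
$$
Here $\varepsilon^2$ is the ratio of electronic to nuclear mass, and $h$ is an analytic real symmetric matrix. Its two lowest eigenvalues cross on a hypersurface when $\delta=0$, and are separated by a gap of order $\delta$ otherwise. We seek a formula for the part of $\psi$ that changes level, valid as $\varepsilon\to0$ with $\delta$ fixed.

### 1.1 An Informal Overview of the Results

Theorems 2.6 and 2.7 and Corollary 2.8 need some preparation, so we first describe them loosely. Send a semiclassical wave packet transversally through the avoided crossing. Then the following hold.

1. A Gaussian packet changes level with probability asymptotic to an explicit constant times $e^{-2\Gamma/\varepsilon}$. The number $\Gamma$ is the imaginary part of the action of a complex trajectory.
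2. This trajectory starts at a distance of order $\delta^2$ from the center of the packet, far outside its width $\sqrt\varepsilon$.
3. The wave that changes level is Gaussian. This remains true for a Gaussian times a polynomial, apart from an explicit exceptional case.

Gradinaru, Hagedorn and Joye [GHJ] found the analogous behavior for tunneling through a one-dimensional barrier, and their explanation guides us. An exponentially small transition factor varies so rapidly that it relocates the packet.

Heuristically, a particle with initial condition $z$ changes level with probability $e^{-2\delta^2\gamma(z)/\varepsilon}$, where $\gamma$ is the Landau–Zener exponent. If the packet has density $e^{-|z-z^-|^2/\varepsilon}$, the product is nearly a Gaussian centered at $z^--\delta^2\nabla\gamma(z^-)$. Near that point, a polynomial in $(z-z^-)/\sqrt\varepsilon$ can be replaced by the value of its top degree part.

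In [GHJ] the transition factor is obtained from an ordinary differential equation, integrated along dissipative paths that avoid the turning points. For $d>1$ there is no such equation. We keep the dissipative paths, but place them in the complex time plane and tilt them downward, so that (1.1) becomes parabolic along them. They avoid the crossing by a distance independent of $\delta$. As a result, our errors are $O(e^{-c/\varepsilon})$ with $c$ independent of $\delta$, while the wave we seek has size $e^{-O(\delta^2)/\varepsilon}$. This margin allows fairly crude estimates to yield both the exponent and the prefactor.

Section 2 constructs the trajectory and the approximate solutions, proves the estimate in complex time, and then states and proves the theorems.

## 2 A Precise Formulation of the Problem

A dot denotes the bilinear product on $\mathbb C^n$, and $(\cdot,\cdot)$ is the $L^2$ inner product, antilinear in its first entry. We make three hypotheses.

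**i)** The $N\times N$ matrix $h(x,\delta)$ is real symmetric for real arguments. It is bounded and holomorphic for $|\mathrm{Im}\,x|<\alpha$, $|\delta|<\alpha$, for some $\alpha>0$.

**ii)** Near a point $x_c\in\mathbb R^d$, the matrix $h(x,0)$ has real analytic eigenvalues $V_j$ and a real analytic orthonormal eigenbasis $w_j$. At $x_c$ we have $V_1=V_2<V_3<\dots<V_N$, and $b=w_2\cdot\partial_\delta h(\cdot,0)\,w_1$ does not vanish.

**iii)** A real momentum $p_c$ satisfies $v=p_c\cdot\nabla(V_2-V_1)(x_c)\ne0$. Let $z_j=(q_j,p_j)$ be the trajectory of $p^2/2+V_j$ with $z_j(0)=(x_c,p_c)$. There are times $T_-<0<T_+$ such that $h(\cdot,0)$ has distinct eigenvalues at $q_1(t)$ for $t\in[T_-,T_+]\setminus\{0\}$, and at $q_2(t)$ for $t\in(0,T_+]$.

The $V_j$ and $w_j$ are continued analytically along these curves. A packet that arrives along $z_1$ and stays on its adiabatic level leaves along $z_2$. The non-adiabatic wave continues along $z_1$.

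Write $z^-=(q^-,p^-)=z_1(T_-)$ and $E=p_c^2/2+V_1(x_c)$. Let $B$ be symmetric with $\mathrm{Im}\,B>0$. Let $P$ be a polynomial of degree $m$, with homogeneous parts $P_k$. Our initial state is
$$
\psi(T_-)=\mathbf 1_{\{|H-E|<\eta\}}\left[\varepsilon^{-d/4}\,P\!\left(\frac{x-q^-}{\sqrt\varepsilon}\right)e^{iS_0(x)/\varepsilon}\,w(x)\right],\tag{2.1}
$$
$$
S_0(x)=p^-\cdot(x-q^-)+\tfrac12(x-q^-)\cdot B(x-q^-).
$$
Near $q^-$, $w$ is the normalized eigenvector of $h(x,\delta)$ close to $w_1$. Elsewhere it is any bounded measurable function. The fixed number $\eta>0$ is less than the distance from $V_1$ to the other eigenvalues at $q_1(T_\pm)$, and less than $(V_3-V_1)(x_c)$ if $N\ge3$. The energy cutoff removes the small part of the packet that already lies on other levels.

For $d=1$ and small fixed $\delta$, the non-adiabatic wave was determined by Hagedorn and Joye [HJ05]. Joye and Marx [JM] treat more general systems in one space dimension. For $d>1$, the rigorous results we know are of two kinds. Exponential upper bounds are proved in [HJ01, MS, NS]. Landau–Zener formulas are proved in [HJ98, Ro, CdV, FL], but their errors are at best $O(\varepsilon^\infty)$, so they detect the transition only if $\delta\to0$ with $\varepsilon$. For fixed $\delta$ there are formal derivations, by complex trajectories [MG] and by superadiabatic representations [BGT, BGH]. The difficulty of the problem is noted in [TW].

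### 2.1 The Complex Classical Trajectory

Going around a complex crossing point is an idea of Landau, Stueckelberg and Dykhne, which Miller and George [MG] proposed in several dimensions.

Let $\mathcal C$ run from $T_-$ to $T_+$ along the real axis, except for a small semicircle around $0$. The semicircle lies above the axis if $v<0$ and below it if $v>0$. Its radius is independent of $\delta$.

The eigenvalue $V_1$ is simple at $q_1(t)$ for $t\in\mathcal C$. For small $\delta$, a complex tube around this curve therefore carries a holomorphic eigenvalue $e=V_1+O(\delta)$ of $h$, with an eigenvector $w=w_1+O(\delta)$ such that $w\cdot w=1$. Note that $e$ is the lowest eigenvalue on one side of the crossing and the second lowest on the other.

For complex $x_0$ near $q^-$, solve $\dot X=\Xi$, $\dot\Xi=-\nabla e(X)$ along $\mathcal C$, starting from $(x_0,\nabla S_0(x_0))$. Set
$$
S(t,X(t,x_0))=S_0(x_0)+\int_{T_-}^t\left(\tfrac12\,\Xi\cdot\Xi-e(X)\right)dt',\qquad Q=\frac{\partial X}{\partial x_0}.
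$$
When $\delta=0$ and $x_0=q^-$, the matrix $Q$ is holomorphic near all of $[T_-,T_+]$. For real $t$ it satisfies
$$
Q^*\dot Q-\dot Q^*Q=2i\,\mathrm{Im}\,B.\tag{2.2}
$$
Hence $Q$ is invertible and $\mathrm{Im}(\dot QQ^{-1})>0$ near that segment. It follows that, for small $\delta$, $S$ is holomorphic in a tube around the curve, with
$$
\nabla S=\Xi,\qquad \partial_x^2S=\dot QQ^{-1},\qquad \partial_tS+\tfrac12\nabla S\cdot\nabla S+e=0.
$$

**Lemma 2.1.** *For small $\delta$, there is a unique $x_*$ near $q^-$ for which $(q_*,p_*)=(X,\Xi)(T_+,x_*)$ is real. Put*
$$
S_*=S(T_+,q_*),\qquad B_*=\partial_x^2S(T_+,q_*),\qquad J=\det Q(T_+,x_*),\qquad\Gamma=\mathrm{Im}\,S_*.
$$
*Then $\mathrm{Im}\,B_*>0$, and $q_*$ minimizes $\mathrm{Im}\,S(T_+,\cdot)$ over real $x$ near $q_1(T_+)$. Moreover, for some $\xi\in\mathbb C^d\setminus\{0\}$,*
$$
\Gamma=\frac{\pi\,b(x_c)^2}{|v|}\,\delta^2+O(\delta^3),\qquad x_*=q^-+\delta^2\xi+O(\delta^3).\tag{2.3}
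$$

**Proof.** The endpoint is real exactly when its position is a real critical point of $\mathrm{Im}\,S(T_+,\cdot)$. At $\delta=0$ this function has a non-degenerate minimum at $q_1(T_+)$. The implicit function theorem gives everything except (2.3).

Let $V^\flat=w_1\cdot h(\cdot,\delta)w_1$. Second order perturbation theory gives
$$
e=V^\flat-\delta^2W+O(\delta^3),\qquad W=\sum_{j\ge2}\frac{(w_j\cdot\partial_\delta h(\cdot,0)w_1)^2}{V_j-V_1}.
$$
Let $I(z)$ be the integral of $W$ over $\mathcal C$, along the $V_1$-trajectory that starts at $z$. For real $z$, its imaginary part is a half residue of the term $j=2$:
$$
\mathrm{Im}\,I(z)=\gamma(z):=\frac{\pi b^2}{|p\cdot\nabla(V_2-V_1)|}.
$$
The right side is evaluated where the trajectory meets $\{V_1=V_2\}$. Rescaling $p_c$ shows that $d\gamma(z^-)\ne0$.

Since $V^\flat$ is analytic at $x_c$, its flow map $\mathcal F^\flat$ from $T_-$ to $T_+$ is real, and its phase $S^\flat$ satisfies $\min\mathrm{Im}\,S^\flat(T_+,\cdot)=0$. First order perturbation of the action and of the flow map $\mathcal F$ gives
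$$
S=S^\flat+\delta^2I+O(\delta^3),\qquad \mathcal F=\mathcal F^\flat\circ\left(\mathrm{id}-\delta^2(\partial_pI,-\partial_qI)+O(\delta^3)\right),
$$
where $I$ is evaluated at the initial point of the trajectory. The first formula yields $\Gamma$. The second yields the expansion of $x_*$, with
$$
\mathrm{Im}(\xi,B\xi)=(\partial_p\gamma,-\partial_q\gamma)(z^-).
$$
This determines a nonzero $\xi$, because $\xi\mapsto\mathrm{Im}(\xi,B\xi)$ is a real linear isomorphism from $\mathbb C^d$ onto $\mathbb R^{2d}$. ∎

### 2.2 Analytic Gaussian Beams

We use Gaussian beams [Ra] with analytic amplitudes [Sj]. Since uniformity in $\delta$ is essential, we include the proofs.

Fix a real time $t_0$, a real point $z^0=(q^0,p^0)$ such that $h(q^0,0)$ has distinct eigenvalues, and a symmetric $B^0$ with $\mathrm{Im}\,B^0>0$. For real $z=(q,p)$ near $z^0$, let
$$
S^z(x)=p\cdot(x-q)+\tfrac12(x-q)\cdot B^0(x-q).
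$$
Let $f$ be $\mathbb C^N$-valued, holomorphic and uniformly bounded on a fixed neighborhood of $q^0$.

Write $\lambda=(\delta,z-z^0)$. We call a quantity *tame* if it is $O(\varepsilon^{-n}e^{C|\lambda|/\varepsilon})$, and *negligible* if it is $O(e^{-c/\varepsilon})$ for all sufficiently small $\lambda$. The constants $n$, $C$ and $c>0$ must be independent of $\varepsilon$ and $\lambda$. A tame quantity times a negligible one is negligible.

For each level $j$, repeat the construction of Section 2.1 with initial phase $S^z$ at time $t_0$. This gives a phase $S_j$, a flow $X_j$, a matrix $Q_j$ and an eigenvector $w_j^\delta$. The trajectory with $\lambda=0$ and $x_0=q^0$ is called the *axis*.

Let $K_j\ni t_0$ be a compact subset of a simply connected domain of times. We require that over this domain the axis is holomorphic, and that along it the eigenvalue is simple, $Q_j$ is invertible and $\mathrm{Im}(\dot Q_jQ_j^{-1})>0$. By (2.2), real intervals on which the eigenvalue is simple qualify. So do small discs around $t_0$, and so does $\mathcal C$ when the axis is $z_1$.

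**Lemma 2.2.** *There are $r,c>0$ such that, for small $\lambda$, there exist holomorphic functions $\Psi_j=\varepsilon^{-d/4}e^{iS_j/\varepsilon}a_j$, defined for $t$ near $K_j$ and $x$ within distance $r$ of the axis, with*
$$
(i\varepsilon\partial_t-H)\Psi_j=e^{iS_j/\varepsilon}\,O(e^{-c/\varepsilon}),\qquad \sum_j\Psi_j(t_0)=\varepsilon^{-d/4}e^{iS^z/\varepsilon}f,
$$
$$
a_j(t,X_j)=(w_j^\delta\cdot f)(x_0)\,(\det Q_j)^{-1/2}\,w_j^\delta(X_j)+O(\varepsilon).\tag{2.4}
$$

**Proof.** We drop $j$ where possible. Let $D=\partial_t+\nabla S\cdot\nabla$ and $L=D+\frac12\Delta S$. A series $\sum\varepsilon^na_n$ is a formal amplitude if
$$
(h-e)a_n=iLa_{n-1}+\tfrac12\Delta a_{n-2}.
$$
Write $a_n=\alpha_nw+a_n^\perp$ with $w\cdot a_n^\perp=0$. The equation determines $a_n^\perp$, and it is solvable at the next order if
$$
L\alpha_n=Dw\cdot a_n^\perp+\tfrac i2\,w\cdot\Delta a_{n-1}.
$$
At $t_0$ we impose $\alpha_{j,0}=w_j^\delta\cdot f$, and $\alpha_{j,n}=-w_j^\delta\cdot\sum_{k\ne j}a_{k,n}^\perp$ for $n\ge1$. Liouville's formula gives the leading term in (2.4).

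Use coordinates $(\tau,x_0)$, where $\tau$ is a Riemann map of the time domain that sends $t_0$ to $0$. Then $D$ is a nonvanishing multiple of $\partial_\tau$. After restricting, centering and rescaling, all coefficients are bounded and holomorphic on the set where $\rho=1-|\tau|-|x_0|>0$. A tube over $K_j$ corresponds to a compact part of this set.

We use Nagumo's form of the Cauchy estimates: $|u|\le\rho^{-n}$ implies $|\partial u|\le3(n+1)\rho^{-n-1}$. Also, radial integration from $\tau=0$ takes $\rho^{-n-1}$ to at most $\rho^{-n}/n$.

Suppose $|a_{j,k}|\le AC^kk!\,\rho^{-k}$ for all $j$ and all $k<n$, with $C\ge1$. Then
$$
|a_n^\perp|\le C_1AC^{n-1}n!\,\rho^{-n},\qquad|\Delta a_{n-1}|\le C_1AC^{n-1}(n+1)!\,\rho^{-n-1}.
$$
Integrating the transport equation gives $|\alpha_n|\le C_2AC^{n-1}n!\,\rho^{-n}$. The constants $C_1,C_2$ are independent of $n$, $C$ and $\lambda$, so the induction closes for large $C$. Truncating all the series at $n=\lfloor c'/\varepsilon\rfloor$, with $c'$ small, proves the lemma. ∎

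Let $(q(t),p(t))$ be the axis and $\Sigma(t)$ its action. For real $y$ with $|y|\le r$,
$$
\mathrm{Im}\left[S_j(t,q(t)+y)-\Sigma(t)-p(t)\cdot y\right]\ge\beta|y|^2-C|\lambda|.\tag{2.5}
$$
If $r$ is small, $\beta>0$ depends only on a lower bound for $\mathrm{Im}(\dot Q_jQ_j^{-1})$.

We multiply $\Psi_j$ by a smooth cutoff in $y$, supported in $|y|<r$ and equal to $1$ for $|y|\le r/2$. We call the result a *beam*. The coefficients $a_n$ do not depend on $K_j$. Enlarging $K_j$ may force us to decrease $r$ and the truncation order, but by (2.5) this changes the beam negligibly.

On a real interval in $K_j$, a beam solves (1.1) with negligible residual. By unitarity, it differs negligibly from an exact solution there.

**Lemma 2.3.** *Let $\Psi$ be a beam at a real time $t$, with axis point $(q,p)$ and axis energy $E^0$. Let $A$ be one of $x_k-q_k$, $\;-i\varepsilon\partial_k-p_k$, $\;H-E^0$. For each $\eta'>0$, the vector $\mathbf 1_{\{|A|\ge\eta'\}}\Psi(t)$ is negligible.*

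**Proof.** The first case follows from (2.5). In the other two, let $F(s)$ be respectively
$$
e^{isp_k/\varepsilon}\,\Psi(t,x_1,\dots,x_k-s,\dots,x_d)\qquad\text{or}\qquad e^{isE^0/\varepsilon}\,\Psi(t+s,x).
$$
Here we use the holomorphic function of Lemma 2.2, multiplied by a fixed small cutoff in $x$ around $q$. Then $F$ is holomorphic on a disc $|s|\le s_0$. For real $s$ it differs negligibly from $e^{-isA/\varepsilon}\Psi(t)$.

At $\lambda=0$, the $s$-derivative of the total phase vanishes on the axis. Taylor expansion in $\mathrm{Im}\,s$ and (2.5) therefore bound $\|F(s)\|$ by a tame multiple of $e^{C(\mathrm{Im}\,s)^2/\varepsilon}$.

Take $s_0\le\eta'/C$ and put $F_+(s)=e^{isA/\varepsilon}\mathbf 1_{\{A\ge\eta'\}}F(s)$. This function is tame on the upper half disc and negligible at $is_0/2$. The difference $F_+(s)-F_+(0)$ is negligible on the real diameter. By the two constants theorem it is negligible at $is_0/2$ as well. Hence $F_+(0)$ is negligible. The lower half disc handles $A\le-\eta'$. ∎

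To localize in phase space we use the operators
$$
\Pi_U\psi=\frac1{(2\pi\varepsilon)^d}\int_Ug_z\,(g_z,\psi)\,dz,\qquad g_z(x)=(\pi\varepsilon)^{-d/4}e^{(ip\cdot(x-q)-|x-q|^2/2)/\varepsilon},
$$
acting on each component. They satisfy $0\le\Pi_U\le\Pi_{\mathbb R^{2d}}=1$.

The marginals of $(2\pi\varepsilon)^{-d}|(g_z,\psi)|^2$ are the position and momentum densities of $\psi$, convolved with Gaussians of variance $\varepsilon/2$. So if a tame $\psi$ is negligible outside a box in position and outside a box in momentum, then $\Pi_U\psi$ is negligible for every $U$ at positive distance from their product. By Lemma 2.3, $\Pi_U\Psi(t)$ is negligible for a beam whose axis point is outside $\overline U$.

### 2.3 Dissipative Paths in Complex Time

Dissipative paths were used for adiabatic problems in [JKP]. Our estimate along them uses an exponential weight in the manner of Agmon and Davies, with a strength that decreases along the path.

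Let $O(t)$ be the matrix with columns $w_j(q_1(t))$, and let $\dot\Sigma=p_1\cdot p_1/2-V_1(q_1)$, with $\Sigma$ real on the real axis. For real $y$, define
$$
\hat\psi(t,y)=e^{-i(\Sigma(t)+p_1(t)\cdot y)/\varepsilon}\,O(t)^T\,\psi(t,q_1(t)+y).
$$
This map is unitary for real $t$. It also makes sense at complex $t$ for beams with axis $z_1$. Equation (1.1) becomes
$$
i\varepsilon\partial_t\hat\psi=\left(-\tfrac{\varepsilon^2}2\Delta+M-i\varepsilon O^T\dot O\right)\hat\psi,\qquad M=O^Th(q_1+y,\delta)O-V_1(q_1)-\nabla V_1(q_1)\cdot y.\tag{2.6}
$$

Fix a small $r_0$ and a cutoff $0\le\chi(y)\le1$, equal to $1$ for $|y|\le r_0$ and supported in $|y|\le2r_0$. We take all beam radii below $r_0$. The *model operator*
$$
\mathcal A(t)=-\tfrac{\varepsilon^2}2\Delta+\chi M(t,y)-i\varepsilon O^T\dot O
$$
has a bounded potential that is holomorphic in $t$ near $0$, and $\mathcal A(\bar t)^*=\mathcal A(t)$.

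Put $G_j(t)=(V_j-V_1)(q_1(t))$, so that $G_2(t)=vt+O(t^2)$. At $\delta=0$,
$$
M=\mathrm{diag}(0,G_2,\dots,G_N)+M',\qquad M'=O(|y|),\qquad M'_{11}=O(|y|^2).\tag{2.7}
$$
The last bound holds because $w_1\cdot\nabla h(\cdot,0)\,w_1=\nabla V_1$. The matrix $M'$ is symmetric, holomorphic in $t$, and real for real $t$.

For $0<R\le T$, define two corners and a weighted norm:
$$
t_L=-T+2iR,\qquad t_R=T+iR,
$$
$$
\|u\|_t=\left\|e^{\theta(t)|y|^2/\varepsilon}u\right\|,\qquad\theta(t)=\frac{\kappa\,(R+\mathrm{Im}\,t)}{T^2},\qquad\kappa=\frac1{324}.
$$

**Lemma 2.4.** *Suppose $v<0$, and let $T$ be sufficiently small, independently of $R$. Let $u$ solve $i\varepsilon\partial_tu=\mathcal Au+f$ along the segment from $t_L$ to a point $t\in[-T,T]\cup[T,t_R]$. Then*
$$
\|u(t)\|_t\le Ce^{(C|\delta|+\Lambda)/\varepsilon}\left(\|u(t_L)\|_{t_L}+\varepsilon^{-1}\sup_{t'}\|f(t')\|_{t'}\right),
$$
*where the supremum is over the segment. One can take $\Lambda=4|v|TR$ in general, and $\Lambda=0$ if $t=-T$ or $t=t_R$.*

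**Proof.** Parametrize the segment as $t_L+se^{-i\varphi}$, and put $\sigma=\sin\varphi$. Then $\sigma\ge R/(3T)$, so $\mathrm{Im}\,t\le6T\sigma$ and $\theta\le9\kappa\sigma/T$ along it.

Let $\omega=\min(|y|^2,n)$ with $n\ge4r_0^2$, and $Y=e^{\theta\omega/\varepsilon}u$. With $\hat p=-i\varepsilon\nabla$, the kinetic term contributes to $\frac\varepsilon2\frac d{ds}\|Y\|^2$ the amount
$$
-\frac\sigma2\|\hat pY\|^2+\frac\sigma2\theta^2\|\nabla\omega\,Y\|^2+\theta\cos\varphi\,\mathrm{Re}(\nabla\omega\,Y,\hat pY)\ \le\ \frac{\theta^2}{2\sigma}\|\nabla\omega\,Y\|^2\ \le\ \frac{2\theta^2}\sigma(Y,\omega Y).
$$
The derivative of the weight contributes $-\kappa\sigma T^{-2}(Y,\omega Y)$. Since $2\theta^2/\sigma\le162\kappa^2\sigma T^{-2}$, these two contributions together are at most
$$
-\frac{\kappa\sigma}{2T^2}\,(Y,\omega Y).\tag{2.8}
$$

The potential contributes $(Y,\chi\,\mathrm{Im}(e^{-i\varphi}M)Y)$, with $M$ taken at $\delta=0$, plus $O(|\delta|+\varepsilon)\|Y\|^2$. Because $M'$ is real for real $t$, the entries of $\mathrm{Im}(e^{-i\varphi}M')$ obey the bounds (2.7) with an extra factor $C(\sigma+\mathrm{Im}\,t)\le C'\sigma$. Young's inequality then gives, for $\zeta\in\mathbb C^N$,
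$$
\bar\zeta\cdot\mathrm{Im}(e^{-i\varphi}M)\zeta\le\sum_{j\ge2}\left(\mathrm{Im}(e^{-i\varphi}G_j)+\frac{|v|T\sigma}4\right)|\zeta_j|^2+\frac{C\sigma}T|y|^2|\zeta|^2.\tag{2.9}
$$
For small $T$, the last term is absorbed by (2.8).

For $j\ge3$ we have $\mathrm{Im}(e^{-i\varphi}G_j)\le-\sigma(G_j(0)-CT)$, so those terms are negative. For $j=2$,
$$
\mathrm{Im}(e^{-i\varphi}G_2)=-|v|\,\mathrm{Im}(e^{-i\varphi}t)+O(\sigma T^2),\qquad\mathrm{Im}(e^{-i\varphi}t)=\cos\varphi\,\mathrm{Im}\,t-\sigma\,\mathrm{Re}\,t.
$$
On $[t_L,-T]$ the last quantity equals $T\sigma$. On $[t_L,t_R]$ it is at least $R\cos\varphi-T\sigma=T\sigma$. On these two segments the sum in (2.9) is therefore n<span></span>onpositive.

On the other segments that quantity is at least $-T\sigma$, so the sum is at most $2|v|T\sigma|\zeta|^2$. Since $\int\sigma\,ds\le2R$, Gronwall's inequality and the limit $n\to\infty$ complete the proof. ∎

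We can now show that the exact dynamics through the crossing agrees with analytic continuation around it.

**Proposition 2.5.** *Let $\Psi$ and $\Phi$ be beams on level $1$ with axis $z_1$, with data at $T_-$ and $T_+$ respectively. Continue $\Psi$ along $\mathcal C$. For either sign of $v$, the quantity*
$$
\left(\Phi(T_+),\ e^{-i(T_+-T_-)H/\varepsilon}\Psi(T_-)-\Psi(T_+)\right)
$$
*is negligible.*

**Proof.** We assume $v<0$ until the last step.

*Step 1. Choice of constants.* Fix $T<\min|T_\pm|$ as in Lemma 2.4, with $\kappa r_0^2>8|v|T^3$. Construct $\Phi$ on a fixed complex neighborhood of $[T,T_+]$. Near $T$, the residual of $\hat\Phi$ in the model equation is $O(e^{-c_0/\varepsilon})$, with $c_0$ independent of $R$.

Choose $R$ so small that $[\bar t_R,T]$ lies in this neighborhood, $4|v|TR<c_0$, and $3\kappa R/T^2\le\beta/2$. Here $\beta$ is the constant in (2.5) for $\Psi$, which is independent of $R$.

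Construct $\Psi$ along the polygon with vertices $T_-,-T,t_L,t_R,T,T_+$. For small $\lambda$ this gives the same continuation as $\mathcal C$. By (2.5), between $-T$ and $T$ the function $\hat\Psi$ is tame and its residual is negligible, both in the norms $\|\cdot\|_t$.

*Step 2. A solution of the model.* For $\mathrm{Im}\,t<2R$ and $t$ near $0$, define $u(t)$ by the Dyson series for $\mathcal A$ along $[t_L,t]$, with $u(t_L)=\hat\Psi(t_L)$. The free propagators in the series are contractions and the potential is bounded. So the series converges, and each term is holomorphic in $t$. The sum is a mild solution along each ray from $t_L$. Being holomorphic, it lies in $H^2$ and solves $i\varepsilon\partial_tu=\mathcal Au$ in every direction.

Apply Lemma 2.4 with $\Lambda=0$ to $u-\hat\Psi$. We find that
$$
u(-T)-\hat\Psi(-T)\quad\text{and}\quad u(t_R)-\hat\Psi(t_R)\quad\text{are negligible.}\tag{2.10}
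$$
Applied to $u$, the lemma bounds $\|u(t)\|_t$ by a tame multiple of $e^{4|v|TR/\varepsilon}$ on $[-T,T]\cup[T,t_R]$.

*Step 3. The real axis.* For real $t\in[-T,T]$, the function $u$ solves the true equation (2.6) with residual $(1-\chi)Mu$. We have $|M|\le C(1+|y|)$ and $\theta r_0^2>8|v|TR$, so this residual is negligible. Let $\psi^{\rm ex}(t)=e^{-i(t-T_-)H/\varepsilon}\Psi(T_-)$. By (2.10) and unitarity, $\hat\psi^{\rm ex}(T)-u(T)$ is negligible.

*Step 4. The right side.* Consider the holomorphic function
$$
t\mapsto\left(\hat\Phi(\bar t),\ u(t)-\hat\Psi(t)\right),\qquad t\in[T,t_R].
$$
Since $\mathcal A(\bar t)^*=\mathcal A(t)$, only residuals appear in its derivative. The term containing $u$ is bounded by a tame multiple of $e^{(4|v|TR-c_0)/\varepsilon}$. The other terms are products of a tame and a negligible factor. So the derivative is negligible.

The function is negligible at $t_R$ by (2.10), and hence also at $T$. Together with Step 3, this shows that $(\Phi(T),\psi^{\rm ex}(T)-\Psi(T))$ is negligible. On $[T,T_+]$ all three functions solve (1.1) up to negligible errors, so the pairing remains negligible at $T_+$.

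*Step 5. The case $v>0$.* The map $\psi(t,x)\mapsto\overline{\psi(-\bar t,\bar x)}$ preserves (1.1) and takes beams to beams. It reverses the sign of $v$ and exchanges the roles of $\Psi$ and $\Phi$. The case already proved shows that, up to a negligible error,
$$
\left(\Phi(T_+),e^{-i(T_+-T_-)H/\varepsilon}\Psi(T_-)\right)=\left(\Phi(T_-),\Psi(T_-)\right),
$$
where $\Phi$ is continued above $0$. The pairing $(\hat\Phi(\bar t),\hat\Psi(t))$ has negligible derivative along $\mathcal C$, which now passes below $0$. Thus the right side differs negligibly from $(\Phi(T_+),\Psi(T_+))$. ∎

### 2.4 Asymptotics of the Non-Adiabatic Wave Function

With the notation of Lemma 2.1, and with $J^{-1/2}$ defined by continuity along $\mathcal C$, set
$$
\begin{aligned}
\psi_{\rm Gauss}(x)={}&\varepsilon^{-m/2-d/4}\,P_m(x_*-q^-)\,J^{-1/2}\,w(q_*)\\
&\times\exp\left\{\frac i\varepsilon\left(S_*+p_*\cdot(x-q_*)+\tfrac12(x-q_*)\cdot B_*(x-q_*)\right)\right\}.
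\end{aligned}
$$
Its norm is of order $|P_m(x_*-q^-)|\,\varepsilon^{-m/2}e^{-\Gamma/\varepsilon}$.

**Theorem 2.6.** *Assume i)–iii), and let $\psi$ solve (1.1) with initial state (2.1). For every sufficiently small ball $U_1$ centered at $z_1(T_+)$, there is $\delta_0>0$ such that, in $L^2$,*
$$
\Pi_{U_1}\psi(T_+)=\psi_{\rm Gauss}+O\left(\varepsilon^{(1-m)/2}\,e^{-\Gamma/\varepsilon}\right)
$$
*as $\varepsilon\to0$, uniformly for $|\delta|<\delta_0$.*

**Proof.** Apply Lemma 2.2 at $T_-$ with $f=P_k(x-q^-)w$, multiply by $\varepsilon^{-k/2}$, and sum over $k$. Up to a negligible error, this splits the bracket in (2.1) into beams on the $N$ levels. Let $\Psi$ be the part on level $1$. By Lemma 2.3 and the choice of $\eta$, the difference $\psi(T_-)-\Psi(T_-)$ is negligible. Continue $\Psi$ along $\mathcal C$.

Let $z$ be near $z_1(T_+)$, and let $\zeta\in\mathbb C^N$ be a unit vector. Lemma 2.2 splits $g_z\zeta$ into beams $\Phi_j(T_+)$, again up to a negligible error. The pairing of $\Phi_1$ with $\psi(T_+)-\Psi(T_+)$ is negligible by Proposition 2.5. For $j\ne1$, the axis energy of $\Phi_j$ is at distance greater than $\eta$ from $E$, so the pairing is negligible by Lemma 2.3.

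These bounds are uniform for $z$ in a small ball $U_1$. Integrating over it shows that $\Pi_{U_1}(\psi(T_+)-\Psi(T_+))$ is negligible. Since $(1-\Pi_{U_1})\Psi(T_+)$ is also negligible,
$$
\Pi_{U_1}\psi(T_+)=\Psi(T_+)+O(e^{-c/\varepsilon}),\tag{2.11}
$$
with $c$ independent of small $\delta$. By (2.3), we can choose $\delta_0$ so that $\Gamma\le c/2$.

It remains to apply Laplace's method to $\Psi(T_+)$. On its support, Lemma 2.1 gives $\mathrm{Im}\,S\ge\Gamma+c_1|x-q_*|^2$. Replacing $S$ by its quadratic Taylor polynomial at $q_*$ changes $e^{iS/\varepsilon}$ by at most
$$
C\varepsilon^{-1}|x-q_*|^3\,e^{-(\Gamma+c_1|x-q_*|^2)/\varepsilon}.
$$
Replacing the amplitude (2.4) by its leading value at $q_*$ changes it by $O(|x-q_*|+\varepsilon)$. For each $k$, both replacements cost $O(\varepsilon^{(1-k)/2}e^{-\Gamma/\varepsilon})$ in $L^2$. The term $k=m$ gives $\psi_{\rm Gauss}$, and the terms $k<m$ fall within the error. ∎

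### 2.5 The Total Transition Probability

Theorem 2.6 examines one region of phase space. We now show that it accounts for everything outside a small neighborhood of the adiabatic trajectory. Note that $z_2(T_+)\ne z_1(T_+)$, since these points have the same energy on different levels.

**Theorem 2.7.** *Under the same hypotheses, for every sufficiently small ball $U_2$ centered at $z_2(T_+)$, there is $\delta_0>0$ such that, in $L^2$,*
$$
(1-\Pi_{U_2})\,\psi(T_+)=\psi_{\rm Gauss}+O\left(\varepsilon^{(1-m)/2}\,e^{-\Gamma/\varepsilon}\right)
$$
*as $\varepsilon\to0$, uniformly for $|\delta|<\delta_0$.*

**Proof.** Take $U_1$ as in Theorem 2.6, disjoint from $U_2$. It suffices to prove that $(1-\Pi_{U_1}-\Pi_{U_2})\psi(T_+)$ is negligible.

We first bound the spreading of a coherent state over a short time $\tau$. For small $\mu,\nu\in\mathbb R^d$, the operator
$$
\ell(t)=\mu\cdot(x+(\tau-t)\hat p)+\nu\cdot\hat p
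$$
is transported by the free evolution. Conjugation by $e^{\ell(t)/\varepsilon}$ replaces $h(x)$ by $h(x-i(\tau-t)\mu-i\nu)$. This identity is a unitary equivalence for imaginary $\mu,\nu$, and it extends by i) and analyticity of the Dyson series. The anti-Hermitian part of the shifted potential is $O(\tau|\mu|+|\nu|)$. Hence, for $\phi=e^{-i\tau H/\varepsilon}g_z\zeta$ with $|\zeta|=1$,
$$
\left\|e^{(\mu\cdot(x-q-\tau p)+\nu\cdot(\hat p-p))/\varepsilon}\phi\right\|\le\exp\left\{\frac C\varepsilon\left(\tau^2|\mu|+\tau|\nu|+|\mu|^2+|\nu|^2\right)\right\}.
$$
Take first $|\mu|=\tau^2$, $\nu=0$, and then $\mu=0$, $|\nu|=\tau$, along the coordinate directions. It follows that $\phi$ is negligible where $|x-q-\tau p|\ge C'\tau^2$, and where $|\hat p-p|\ge C'\tau$. The constant $C'$ is independent of $\tau$.

Now fix a small $\tau$. On $[T_-,-\tau]$, $\psi$ differs negligibly from $\Psi$. So, up to a negligible error, $\psi(-\tau)$ is a superposition of coherent states centered within $\tau^2$ of $z_1(-\tau)$. By the spreading bound over time $2\tau$, the same is true of $\psi(\tau)$, with centers in
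$$
Z=\left\{(q,p):\ |q-x_c-\tau p_c|\le C''\tau^2,\quad|p-p_c|\le C''\tau\right\}.
$$
The coefficients of these superpositions have tame total mass.

On $Z$ we have $V_2-V_1=v\tau+O(\tau^2)\ne0$. Cover $Z$ by finitely many parameter neighborhoods from Lemma 2.2, and split each coherent state into beams. Apply the energy cutoff, which fixes $\psi(\tau)$. By Lemma 2.3, up to negligible errors it removes the beams with $j\ge3$ and preserves those with $j=1,2$.

For $j=1,2$, the axis of such a beam stays within $O(\tau)$ of $z_j(t)$ for $\tau\le t\le T_+$, and its eigenvalue stays simple. Near $x_c$, simplicity holds because the derivative of $V_2-V_1$ along the axis has the sign of $v$. At later times it follows from iii).

If $\tau$ is small enough, each axis therefore ends in the interior of $U_j$. By Lemma 2.3, the operator $1-\Pi_{U_1}-\Pi_{U_2}$ sends each of these beams at time $T_+$ to a negligible vector. Integrating over $Z$ finishes the proof. ∎

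**Remarks**

**i)** By (2.3), $P_m(x_*-q^-)=\delta^{2m}(P_m(\xi)+O(\delta))$. Thus $\psi_{\rm Gauss}$ is the leading term for every small fixed $\delta\ne0$, provided $P_m(\xi)\ne0$. This condition is automatic if $m=0$ or $d=1$. For $d>1$ it can fail, for instance when a reflection symmetry keeps the wave function odd. Formula (2.11) still describes the wave in that case.

**ii)** As in [HJ05], the gap must be small, although it need not shrink with $\varepsilon$. We do not treat additional levels below the crossing pair, passage near a conical intersection, or the limits $T_\pm\to\pm\infty$.

When $P=1$, formula (2.4) shows that the energy cutoff changes the initial packet by $O(\varepsilon)$. Taking norms in Theorem 2.7 then gives the transition probability.

**Corollary 2.8.** *For a Gaussian incoming packet in any dimension, uniformly for $|\delta|<\delta_0$,*
$$
\frac{\|(1-\Pi_{U_2})\psi(T_+)\|^2}{\|\psi(T_-)\|^2}=\frac1{|J|}\left(\frac{\det\mathrm{Im}\,B}{\det\mathrm{Im}\,B_*}\right)^{1/2}e^{-2\Gamma/\varepsilon}\,\left(1+O(\sqrt\varepsilon)\right).
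$$
*By (2.2) the prefactor is $1+O(\delta)$, and by (2.3) the exponent agrees with the Landau–Zener exponent to leading order in $\delta$.*
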